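\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\X}{\mathcal{X}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Borg--Levinson theorems with missing data]{Multidimensional Borg--Levinson theorems with infinitely many missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet eigenvalues and Neumann traces of $-\Delta+q$ in dimension $n\geq2$ determine $q$ even if they are known only on a set of indices of density one, and only up to errors that tend to zero. The potential need only be integrable with a form bounded negative part, and the density cannot be lowered. We also show that $q\in L^{n/2}$ (or $q\in L^r$, $r>1$, if $n=2$) is determined by data on an arbitrary open part of the boundary, with $o(N^{1/n})$ of the first $N$ data omitted. This number is optimal for $n=2$.
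\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded connected Lipschitz domain whose boundary is $C^1$ outside a closed set of surface measure zero. We call $q\in L^1(\Omega,\R)$ \emph{admissible} if, for some $\beta<1$ and $C>0$,
\begin{equation}\label{adm}
\int_\Omega q_-|u|^2\leq\beta\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}^2,\qquad u\in H^1_0(\Omega).
\end{equation}
Examples are all nonnegative integrable potentials and, for $n\geq3$, all real potentials in $L^{n/2}(\Omega)$. The Dirichlet operator $-\Delta+q$ then has eigenvalues $\lambda_{q,1}\leq\lambda_{q,2}\leq\dots\to\infty$ and an orthonormal basis of eigenfunctions $\vp_{q,k}$. We write $\psi_{q,k}=\p_\nu\vp_{q,k}|_{\p\Omega}$ for the Neumann traces (see the appendix in section \ref{sec_app}).

The Borg--Levinson problem is to recover $q$ from the pairs $(\lambda_{q,k},\psi_{q,k})$. It was solved for bounded potentials by Nachman, Sylvester and Uhlmann \cite{NSU} and by Novikov \cite{N}, and Isozaki \cite{I} found that finitely many pairs can be left out. P\"aiv\"arinta and Serov \cite{PS} treated $q\in L^p$, $p>n/2$. Pohjola \cite{P} reached $p=n/2$ for $n\geq3$, and allowed finitely many missing pairs except in the case $n=3$, $p=3/2$.

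\medskip\noindent
Later work has reduced the data in several ways. Following \cite{CS} and \cite{KKS}, it is enough to assume that
\begin{equation}\label{old}
\lambda_{q_1,k}-\lambda_{q_2,k}\to0,\qquad\sum_k\|\psi_{q_1,k}-\psi_{q_2,k}\|^2_{L^2(\p\Omega)}<\infty.
\end{equation}
Bellassoued, Kian, Mannoubi and Soccorsi \cite{BKMS} proved this for potentials in $L^{\max(2,3n/5)}$ that are bounded from below; see \cite{KS} for stability. Metidji and Mokhtari \cite{MM} recently proved the analogue for the Robin problem with $q\in L^{n/2}$, $n\geq3$. Feizmohammadi and Krupchyk \cite{FK} omit infinitely many eigenvalues for smooth potentials on closed manifolds. They need no normalization of the eigenfunctions, but they impose geometric conditions, and the omitted frequencies of one operator must have zero uniform density in $\R$.

Data on a part of the boundary are handled by the boundary control method of Belishev \cite{Be}; see \cite{KK,KKL} for smooth coefficients, and Kian, Morancey and Oksanen \cite{KMO} for bounded potentials. For unbounded potentials, the results known to us, such as the corollary in the introduction of \cite{Ch}, require $q_1=q_2$ near $\p\Omega$. (A preprint on this question is cited in \cite{MM2}; we have not seen it.)

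\medskip
We now state our results. For $(x,\omega)\in\Omega\times\Sp$, let $\X q(x,\omega)$ be the integral of $q$ over the \emph{chord} through $x$ in the direction $\omega$, that is, over the component of $\Omega\cap(x+\R\omega)$ that contains $x$. A set $G\subset\N$ has \emph{upper density one} if $\limsup_N\#(G\cap[1,N])/N=1$.

\begin{thm}\label{thm1}
Let $q_1,q_2$ be admissible, let $G\subset\N$ have upper density one, and let $\sigma\colon G\to\N$ be injective. Put
\[
D=\limsup_{G\ni k\to\infty}\Big(|\lambda_{q_1,k}-\lambda_{q_2,\sigma(k)}|+\|\psi_{q_1,k}-\psi_{q_2,\sigma(k)}\|_{L^2(\p\Omega)}\Big).
\]
Then $\|\X(q_1-q_2)\|_{L^1(\Omega\times\Sp)}\leq CD$, where $C$ depends only on $\Omega$ and the constant $\beta$ in \eqref{adm}. In particular, $D=0$ implies $q_1=q_2$.
\end{thm}

For data on a part of the boundary we obtain the following.

\begin{thm}\label{thm2}
Let $q_1,q_2\in L^r(\Omega,\R)$, where $r=n/2$ if $n\geq3$ and $1<r<\infty$ if $n=2$. Let $\Gamma\subset\p\Omega$ be open and nonempty, and let $E\subset\N$ satisfy $\#(E\cap[1,N])=o(N^{1/n})$. If
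\[
\lambda_{q_1,k}=\lambda_{q_2,k}\quad\text{and}\quad\psi_{q_1,k}|_\Gamma=\psi_{q_2,k}|_\Gamma\qquad\text{for }k\notin E,
\]
then $q_1=q_2$.
\end{thm}

\noindent
Each theorem contains both theorems of \cite{P}, as well as the case $n=3$, $p=3/2$ left open there. Theorem \ref{thm1} goes beyond \eqref{old} in three respects. Square summability is replaced by convergence to zero, nothing is assumed on a set of indices of density zero, and the potentials need only be admissible.

The choice $q_2=q_1+c$ shows that bounded eigenvalue errors do not suffice, and that the linear dependence on $D$ is optimal. The other hypotheses are tested by the next result.

\begin{prop}\label{prop_ex}
\textup{(a)} Let $\Omega$ be the unit ball and $\eps>0$. There are smooth $q_1\neq q_2$, a set $G$ of lower density at least $1-\eps$, and an injection $\sigma$ for which $D=0$.

\textup{(b)} Let $\Omega=(0,\pi)^n$. There are smooth $q_1\neq q_2$ with the same eigenvalues, and eigenbases with two properties. For every sequence $M_k\to\infty$, we have $\|\psi_{q_1,k}-\psi_{q_2,k}\|_{L^2(\p\Omega)}\leq M_k$ on a set of density one. On the face $x_1=0$, the traces coincide for $k$ outside a set $E$ with $\#(E\cap[1,N])=O(N^{1-1/n})$.
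\end{prop}

\noindent
Thus density one is the exact threshold in Theorem \ref{thm1}, the trace errors cannot be allowed to grow at any rate, and that theorem fails for partial boundary data. The condition on $E$ in Theorem \ref{thm2} is optimal for $n=2$. For $n\geq3$ we do not know where the threshold lies between $N^{1/n}$ and $N^{1-1/n}$. We also leave open whether bounded trace errors, or \emph{exact} data on a set of positive density, suffice on the whole boundary.

The proof of Theorem \ref{thm1} uses neither the Dirichlet-to-Neumann map nor Isozaki's formula. We test the equation for the difference of two paired eigenfunctions against a superposition of plane waves built from one of them, and average over $k$.

For Theorem \ref{thm2} we restore the missing data by Jensen's formula, a device familiar in one dimension \cite{GS}, and then use the boundary control method. This requires Tataru's unique continuation theorem \cite{T} for potentials in $L^r$. We prove the version we need by combining the Gaussian transform of Robbiano \cite{R}, an embedding of the type used by Haberman \cite{Ha}, and a localization in the manner of Koch and Tataru \cite{KT}.

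\medskip\noindent
Section \ref{sec_apriori} contains estimates for sums of eigenfunctions, and section \ref{sec_xray} the proof of Theorem \ref{thm1}. Unique continuation is the subject of section \ref{sec_ucp}, and Theorem \ref{thm2} is proved in section \ref{sec_partial}. Section \ref{sec_ex} gives the counterexamples. Standard facts from spectral theory are collected in the appendix.

\section{A priori estimates for sums of eigenfunctions}\label{sec_apriori}

\noindent
In this section we fix an admissible $q$ and drop it from the notation. After adding a constant to $q$, we may assume \eqref{coerc} and \eqref{count}. We put $\mu_k=\sqrt{\lambda_k}\geq1$ and $V=1+|q|$, and take $R\geq1$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the $L^2$-norm.

The first estimate is what allows us to work with integrable potentials.

\begin{lem}\label{lem_dens}
We have $\sum_{\mu_k\leq R}\int_\Omega V|\vp_k|^2\leq CR^n$.
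\end{lem}

\begin{proof}
Let $\fa_+$ and $H_+$ be the form and the operator with potential $q_+$. Let $\Pi$ be the spectral projection of $H_+$ on $[0,L^2R^2]$, where $L\geq1$. The Gaussian bound for $e^{-tH_+}$, with $t=(LR)^{-2}$, gives
\begin{equation}\label{low}
\sum_k|\Pi\vp_k(x)|^2\leq C(LR)^n\quad\text{a.e.}
\end{equation}
Let $\mu_k\leq R$ and $z=(1-\Pi)\vp_k$. Testing the eigenvalue equation with $z$ gives
\[
\fa_+(z)=\lambda_k\|z\|^2+\int q_-|z|^2+\int q_-(\Pi\vp_k)\ov z.
\]
Since $\|z\|^2\leq(LR)^{-2}\fa_+(z)$, it follows from \eqref{adm} that
\[
(1-\beta-CL^{-2})\,\fa_+(z)\leq C\,\fa_+(z)^{1/2}\Big(\int q_-|\Pi\vp_k|^2\Big)^{1/2}.
\]
For a large fixed $L$ we get $\int V|z|^2\leq C\fa_+(z)\leq C\int V|\Pi\vp_k|^2$. Hence $\int V|\vp_k|^2\leq C\int V|\Pi\vp_k|^2$. Now sum over $k$, and use \eqref{low} and $V\in L^1(\Omega)$.
\end{proof}

\noindent
An \emph{amplitude} is a function $A\in C^\infty(\R^n\times\R^n\times\Sp)$. Our test functions are
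\[
U_k[A](x)=\mu_k^{n-1}\int_\Omega\int_{\Sp}e^{i\mu_k\omega\cdot(x-y)}A(x,y,\omega)\,\ov{\vp_k(y)}\,d\omega\,dy.
\]
They satisfy a pointwise bound in the mean. Norms of $A$ are taken over $\ov\Omega\times\ov\Omega\times\Sp$.

\begin{lem}\label{lem_test}
There are $C_\Omega$ and $l$, depending only on $\Omega$, such that
\[
\sup_{x\in\ov\Omega}\sum_{\mu_k\leq R}|U_k[A](x)|^2\leq C_\Omega\big(\|A\|_{L^\infty}^2R^n+\|A\|_{C^l}^2R^{n-1}\big).
\]
\end{lem}

\begin{proof}
Put $K_\mu(x,y)=\mu^{n-1}\int_{\Sp}e^{i\mu\omega\cdot(x-y)}A\,d\omega$ for $\mu\geq1$. Stationary phase on the sphere gives
\[
|K_\mu(x,y)|\leq C\Big(\frac{\mu}{|x-y|}\Big)^{\frac{n-1}2}\Big(\|A\|_{L^\infty}+\frac{\|A\|_{C^l}}{1+\mu|x-y|}\Big).
\]
The same bound holds for $\p_\mu K_\mu$, because the derivative multiplies the amplitude by $(n-1)/\mu+i\omega\cdot(x-y)$. Therefore
\[
\|K_\mu(x,\cdot)\|^2+\|\p_\mu K_\mu(x,\cdot)\|^2\leq C\big(\mu^{n-1}\|A\|_{L^\infty}^2+\mu^{n-2}\|A\|^2_{C^l}\big).
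\]
For $m\in\N$ and $\mu_k\in[m,m+1)$, apply the inequality
\[
|f(\mu_k)|^2\leq\int_m^{m+1}(2|f|^2+|f'|^2)\,d\mu
\]
to $f(\mu)=\int K_\mu(x,y)\ov{\vp_k(y)}\,dy$. Sum over these $k$ by Bessel's inequality, and then over $m\leq R$.
\end{proof}

\noindent
We will combine the two Lemmas through the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
\sum_k\int_\Omega|vz_kU_k|\leq\Big(\int_\Omega\frac{|v|^2}V\Big)^{\frac12}\Big(\sum_k\int_\Omega V|z_k|^2\Big)^{\frac12}\sup_{\Omega}\Big(\sum_k|U_k|^2\Big)^{\frac12}.
\end{equation}
Note that $\int|q|^2/V<\infty$. The last Lemma of this section gains a power of $R$.

\begin{lem}\label{lem_gain}
Let $G\subset\N$, let $(z_k)_{k\in G}$ be bounded in $L^2(\Omega)$, and put $f_k=(-\Delta-\lambda_k)z_k\in\mathcal E'(\R^n)$. If $\sum_{k\in G,\,\mu_k\leq R}|\langle f_k,U_k[A]\rangle|=O(R^n)$, then
\[
\sum_{k\in G,\,\mu_k\leq R}\Big|\int_\Omega z_k\,U_k[\omega\cdot\nabla_xA]\Big|=O(R^{n-1}).
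\]
\end{lem}

\begin{proof}
Differentiating under the integral sign, we find
\begin{equation}\label{green}
\langle f_k,U_k[A]\rangle=-2i\mu_k\int_\Omega z_kU_k[\omega\cdot\nabla_xA]-\int_\Omega z_kU_k[\Delta_xA].
\end{equation}
The absolute values of the last term sum to $O(R^n)$, by Lemma \ref{lem_test} and \eqref{count}. Divide by $\mu_k$ and sum over dyadic ranges of $\mu_k$.
\end{proof}

\section{From spectral data to the X-ray transform}\label{sec_xray}

\noindent
We first compute the average of $\vp_kU_k$ for a single potential, and then prove Theorem \ref{thm1}.

Write $x=x^\perp+t\omega$ with $t=x\cdot\omega$. The pair $\ell=(x^\perp,\omega)$ represents a line, and $dx\,d\omega=dt\,d\ell$. Let $\mathcal N$ be an open set of lines and $I_0\subset I_1\Subset I_2$ nonempty bounded open intervals. Suppose that for each $\ell\in\mathcal N$ the set $\{t\in I_2:x^\perp+t\omega\in\Omega\}$ is an interval that contains $I_0$ and is contained in $I_1$. We then call the open set
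\[
T=\{(x,\omega)\in\Omega\times\Sp:\ell\in\mathcal N,\ t\in I_2\}
\]
a \emph{tube}. It contains exactly one chord of each line in $\mathcal N$. For $b\in C_0^\infty(T)$ we regard $\X b=\int b\,dt$ as an element of $C_0^\infty(\mathcal N)$.

The tubes cover almost all of $\Omega\times\Sp$. Indeed, for fixed $\omega$, almost every line misses the singular part of $\p\Omega$ and, by Sard's theorem, is nowhere tangent to $\p\Omega$. Each chord of such a line lies in a tube, by the implicit function theorem.

For $b,p\in C_0^\infty(\Omega\times\Sp)$, let $b\otimes\ov p$ be the amplitude $b(x,\omega)\ov{p(y,\omega)}$, and put
\[
J_R(b,p)=R^{-n}\sum_{\mu_k\leq R}\int_\Omega\vp_k\,U_k[b\otimes\ov p].
\]

\begin{prop}\label{prop_weyl}
If $T$ is a tube and $b,p\in C_0^\infty(T)$, then
\[
\lim_{R\to\infty}J_R(b,p)=\frac1{2\pi n}\int_{\mathcal N}\X b\;\ov{\X p}\,d\ell.
\]
\end{prop}

\begin{proof}
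With $c_k[b](\tau,\omega)=\int e^{i\tau\omega\cdot x}b(x,\omega)\vp_k(x)\,dx$ we have
\[
J_R(b,p)=R^{-n}\sum_{\mu_k\leq R}\mu_k^{n-1}\int_{\Sp}c_k[b](\mu_k,\omega)\,\ov{c_k[p](\mu_k,\omega)}\,d\omega.
\]
So $J_R$ is Hermitian. By Lemma \ref{lem_test}, it is bounded in terms of the $C^l$-norms of $b$ and $p$, uniformly in $R$.

If $\X b=0$, then $b=\omega\cdot\nabla g$ with $g=\int_{-\infty}^tb\,dt'\in C_0^\infty(T)$. We apply Lemma \ref{lem_gain} with $z_k=\vp_k$ and $A=g\otimes\ov p$. Here $U_k[A]$ is supported in $\Omega$, so $\langle f_k,U_k[A]\rangle=-\int q\vp_kU_k[A]$, and the hypothesis follows from \eqref{CS}. Hence $J_R(b,p)\to0$.

Up to $o(1)$, the form $J_R(b,p)$ therefore depends only on $\X b$ and $\X p$. By polarization we may assume that
\[
b=p=h(\ell)\chi(t),\qquad h\in C_0^\infty(\mathcal N),\quad\chi\in C_0^\infty(I_0),\quad\textstyle\int\chi=1.
\]
Put $b_s=e^{ist}b$ and $\hat\chi(s)=\int e^{ist}\chi\,dt$. Since $\X b_s=\hat\chi(s)\X b$, we have
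\begin{equation}\label{shift}
J_R(b_s,b_s)-|\hat\chi(s)|^2J_R(b,b)\to0
\end{equation}
for each $s$, and boundedly for $s$ in compact sets.

Write $c_k=c_k[b]$. We claim that, uniformly in $\tau\geq0$ and $\omega$,
\begin{equation}\label{pars}
\sum_k|c_k(\tau,\omega)|^2=\|b(\cdot,\omega)\|^2,\qquad\sum_k(\mu_k-\tau)^2|c_k(\tau,\omega)|^2\leq C.
\end{equation}
The first statement is Parseval's identity. For the second, the functional
\[
u\mapsto\int e^{i\tau\omega\cdot x}(qb-\Delta b-2i\tau\omega\cdot\nabla b)\,u\,dx
\]
takes the value $(\lambda_k-\tau^2)c_k$ at $\vp_k$. By \eqref{coerc} it is bounded by $C(\fa(u)+\tau^2\|u\|^2)^{1/2}$. Bessel's inequality for this norm gives
\[
\sum_k\frac{(\lambda_k-\tau^2)^2}{\lambda_k+\tau^2}|c_k|^2\leq C,
\]
and the fraction is at least $(\mu_k-\tau)^2$.

Now fix a large $L$ and consider
\[
\Sigma_R=\sum_{\mu_k\leq R}\int_{\tau>0,\,|\tau-\mu_k|\leq L}\tau^{n-1}\int_{\Sp}|c_k(\tau,\omega)|^2\,d\omega\,d\tau.
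\]
By \eqref{pars}, for $R>L$,
\[
\frac{(R-L)^n}n\big(\|b\|^2-CL^{-2}\big)\leq\Sigma_R\leq\frac{(R+L)^n}n\|b\|^2.
\]
On the other hand, $c_k(\mu_k+s,\omega)=c_k[b_s](\mu_k,\omega)$ and $(\mu_k+s)/\mu_k\to1$. Together with \eqref{shift}, this gives
\[
R^{-n}\Sigma_R=\int_{-L}^LJ_R(b_s,b_s)\,ds+o(1)=J_R(b,b)\int_{-L}^L|\hat\chi|^2\,ds+o(1).
\]
Let $R\to\infty$ and then $L\to\infty$. The claim follows, since $\|b\|^2=\|h\|^2\|\chi\|^2$ and $\|\hat\chi\|^2=2\pi\|\chi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume $D<\infty$, and add the same large constant to both potentials. We use $\lambda_k,\vp_k,\psi_k,U_k$ for $q_1$, and $\lambda_k',\vp_k',\psi_k'$ for the data of $q_2$ with index $\sigma(k)$. Put $V_j=1+|q_j|$ and $G_R=\{k\in G:\mu_k\leq R\}$.

\emph{The amplitude.} Let $p$ be real and smooth, with $|p|\leq1$ and with compact support in the union of the tubes. Write $p=\sum p_i$ as a finite sum, where $p_i\in C_0^\infty(T_i)$, each $T_i$ is a tube, and $\sum|p_i|\leq1$. With the notation of the tube $T_i$, put $a_i(x,\omega)=a_i^0(\ell)\theta_i(t)$. Here $a_i^0\in C_0^\infty(\mathcal N)$ equals one on the lines that meet $\supp p_i$, the function $\theta_i\in C_0^\infty(I_2)$ equals one on $I_1$, and both take values in $[0,1]$. The amplitude $A=\sum a_i\otimes p_i$ satisfies
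\[
|A|\leq1,\qquad\omega\cdot\nabla_xA=0\quad\text{for }x\in\Omega.
\]
If $v\in C_0^\infty(\Omega)$, then $va_i\in C_0^\infty(T_i)$, so Proposition \ref{prop_weyl} gives
\begin{equation}\label{main}
R^{-n}\sum_{\mu_k\leq R}\int_\Omega v\vp_kU_k[A]\to\frac1{2\pi n}\int_{\Omega\times\Sp}p\,\X v.
\end{equation}
Let $\eps>0$. We take $v=v_1-v_2$, where $v_j\in C_0^\infty(\Omega)$ and $\int|q_j-v_j|^2/V_j\leq\eps^2$.

\emph{The missing indices.} Choose $N_i\to\infty$ such that only $o(N_i)$ of the indices $k\leq N_i$ lie outside $G$, and put $R_i=\mu_{N_i}/2$. By \eqref{count}, only $o(R_i^n)$ indices $k\notin G$ have $\mu_k\leq R_i$. By Lemma \ref{lem_test} and the Cauchy--Schwarz inequality, they contribute $o(1)$ to \eqref{main} along $R=R_i$. After removing finitely many elements of $G$, we may assume that $|\lambda_k-\lambda_k'|+\|\psi_k-\psi_k'\|_{L^2(\p\Omega)}\leq D+\eps$ for all $k\in G$.

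\emph{The known indices.} For $k\in G$ put $w_k=\vp_k-\vp_k'$. By \eqref{trace},
\[
f_k:=(-\Delta-\lambda_k)w_k=-q_1\vp_k+q_2\vp_k'+g_k\quad\text{in }\R^n,
\]
where $g_k=(\lambda_k-\lambda_k')\vp_k'+\psi_k-\psi_k'$. Lemma \ref{lem_test} holds up to the boundary. Together with \eqref{count}, it gives for any amplitude $A'$
\begin{equation}\label{data}
\limsup_{R\to\infty}R^{-n}\sum_{G_R}|\langle g_k,U_k[A']\rangle|\leq C_{\Omega,\beta}\|A'\|_{L^\infty}(D+\eps).
\end{equation}
Since $\sigma$ is injective and $\lambda_k'\leq\lambda_k+D+\eps$, Lemma \ref{lem_dens} for $q_2$ gives $\sum_{G_R}\int V_2|\vp_k'|^2\leq CR^n$. By \eqref{CS} and \eqref{data}, the hypothesis of Lemma \ref{lem_gain} thus holds for $z_k=w_k$ and every amplitude. Every amplitude is the derivative $\omega\cdot\nabla_x$ of another one, obtained by integrating in $t$. Hence
\begin{equation}\label{wsmall}
\sum_{G_R}\Big|\int_\Omega w_kU_k[A']\Big|=O(R^{n-1})\quad\text{for every }A'.
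\end{equation}
For our $A$, identity \eqref{green} reads $\langle f_k,U_k[A]\rangle=-\int w_kU_k[\Delta_xA]$. Consequently
\begin{align*}
\int_\Omega v\vp_kU_k[A]={}&\int_\Omega\big((v_1-q_1)\vp_k+(q_2-v_2)\vp_k'\big)U_k[A]\\
&+\int_\Omega w_kU_k[\Delta_xA-v_2A]+\langle g_k,U_k[A]\rangle.
\end{align*}
Sum over $G_R$, and estimate the three terms by \eqref{CS}, \eqref{wsmall} and \eqref{data}. In view of \eqref{main} we obtain
\[
\Big|\int_{\Omega\times\Sp}p\,\X(v_1-v_2)\Big|\leq C_{\Omega,\beta}D+C\eps,
\]
with $C$ independent of $\eps$. As $\eps\to0$ we have $v_j\to q_j$ in $L^1(\Omega)$, and $\X$ is bounded from $L^1(\Omega)$ to $L^1(\Omega\times\Sp)$. Taking the supremum over $p$ proves the estimate.

If $D=0$, then $q_1-q_2$ has integral zero on almost every line. Its Fourier transform is continuous and vanishes on $\omega^\perp$ for almost every $\omega$. So $q_1=q_2$.
\end{proof}

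\section{Unique continuation for waves}\label{sec_ucp}

\noindent
In this section $\Omega'\subset\R^n$ is a bounded open set and $q\in L^r(\Omega',\R)$, with $r$ as in Theorem \ref{thm2}. We let $H$ be the Dirichlet operator $-\Delta+q$ on $\Omega'$ and assume \eqref{coerc}. Our aim is the following result.

\begin{prop}\label{prop_control}
Let $\rho,T>0$ and $B(x_0,\rho+T)\Subset\Omega'$. The closed span of the functions $\cos(t\sqrt H)f$, with $|t|<T$ and $f\in L^2(B(x_0,\rho))$, is $L^2(B(x_0,\rho+T))$.
\end{prop}

\noindent
We derive it from a Carleman estimate in the variables $X=(s,x)\in\R^{1+n}$, in which $q$ does not depend on $s$. The dual variables are $\Xi=(\varsigma,\xi)$. For $\zeta=(\zeta_s,\zeta_x)\in\R^{1+n}$, the operator $e^{\zeta\cdot X}\Delta_Xe^{-\zeta\cdot X}$ has the symbol
\[
P_\zeta(\Xi)=|\zeta|^2-|\Xi|^2-2i\zeta\cdot\Xi.
\]

\begin{lem}\label{lem_emb}
Let $\tau\geq1$ and $C_0^{-1}\tau\leq|\zeta_x|\leq|\zeta|\leq C_0\tau$. Then
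\[
\int|q||v|^2\,dX\leq C\|q\|_{L^r(\R^n)}\int(1+|P_\zeta|)|\hat v|^2\,d\Xi,\qquad v\in H^1(\R^{1+n}),
\]
where $C$ depends only on $n$, $r$ and $C_0$.
\end{lem}

\begin{proof}
Put $\kappa=2r/(r-1)$. By Plancherel's theorem in $s$ and H\"older's inequality, it suffices to prove, uniformly in $\varsigma$, that
\begin{equation}\label{emb}
\|f\|^2_{L^\kappa(\R^n)}\lesssim\int(1+|P_\zeta(\varsigma,\xi)|)|\hat f(\xi)|^2\,d\xi.
\end{equation}
Where $1+|P_\zeta|>\tau^2$, we have $1+|\xi|^2\lesssim1+|P_\zeta|$, and Sobolev embedding applies. We split the rest of $f$ into pieces $f_d$, with Fourier support in $\{d/2<1+|P_\zeta|\leq d\}$, for dyadic $1\leq d\lesssim\tau^2$.

Take the $\xi_1$-axis along $\zeta_x$. On the support of $\hat f_d$ we have $|\Xi|\lesssim\tau$. The imaginary part of $P_\zeta$ confines $\xi_1$ to an interval of length $O(d/\tau)$, so $\xi_1^2$ varies by $O(d)$. The real part then gives $\big||\xi'|^2-e\big|\lesssim d$ for some $e\in\R$.

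If $n=2$, the support has measure $O(d)$. Hence $\|f_d\|_{L^\kappa}\lesssim d^{1/(2r)}\|f_d\|$, and \eqref{emb} follows by summation, since $r>1$.

Let $n\geq3$, so that $\kappa=2n/(n-2)$. This is the Stein--Tomas exponent in $\R^{n-1}$, that is, $\|(g\,dS)^\vee\|_{L^\kappa(\R^{n-1})}\lesssim\|g\|_{L^2(S^{n-2})}$; see \cite{St}. If $e\gg d$, then $\xi'$ lies in a shell of radius $\sqrt e$ and width $O(d/\sqrt e)$. By scaling and integration in the radius, a function of $x'$ with such a Fourier support has $L^\kappa$-norm at most
\[
Cd^{\frac12}e^{-\frac1{2n}}\leq Cd^{\frac12-\frac1{2n}}
\]
times its $L^2$-norm. Otherwise $|\xi'|\lesssim\sqrt d$, and Bernstein's inequality gives the same final bound. Bernstein's inequality in $x_1$ contributes the factor $(d/\tau)^{1/n}$. With Minkowski's inequality we get
\[
\|f_d\|_{L^\kappa}\lesssim(\sqrt d/\tau)^{1/n}\,d^{1/2}\|f_d\|.
\]
Summing over $d\lesssim\tau^2$ gives \eqref{emb}.
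\end{proof}

\noindent
Let $\Phi$ be real and smooth near $X_*\in\R^{1+n}$, and put
\[
\|u\|_\Phi=\|e^{\tau\Phi}u\|,\qquad\|u\|_*=\tau^{3/2}\|u\|_\Phi+\tau^{1/2}\|\nabla u\|_\Phi.
\]
Suppose that at $X_*$ we have $\nabla\Phi\neq0$ and, with $\nu=\nabla\Phi/|\nabla\Phi|$,
\begin{equation}\label{psc}
\Phi''(\nu,\nu)+\Phi''(e,e)>0\quad\text{for all unit vectors }e\perp\nu.
\end{equation}
H\"ormander's estimate \cite[Theorem 28.2.3]{Ho} then provides a neighbourhood $O$ of $X_*$ such that, for large $\tau$,
\begin{equation}\label{horm}
\|u\|_*\leq C\|\Delta_Xu\|_\Phi\quad\text{for }u\in H^2\text{ with compact support in }O.
\end{equation}
We add the potential to this estimate.

\begin{lem}\label{lem_carl}
Assume \eqref{psc} and $\nabla_x\Phi(X_*)\neq0$. There is a neighbourhood $O'$ of $X_*$ such that, for large $\tau$,
\[
\|u\|_*\leq C\|(\Delta_X-q)u\|_\Phi
\]
whenever $u\in H^1$ has compact support in $O'$ and $(\Delta_X-q)u\in L^2$.
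\end{lem}

\begin{proof}
Take a small $O'\Subset O$, and set $q=0$ outside its projection to $\R^n$. Then $\eta=\|q\|_{L^r}^{1/2}$ tends to zero as $O'$ shrinks, while the implicit constants below do not change. Put
\[
f=(\Delta_X-q)u,\qquad\delta=\tau^{3/2},\qquad Q=\||q|^{1/2}u\|_\Phi<\infty.
\]
Let $\chi_j$ be a partition of unity near $\supp u$ on cubes of side comparable to $\tau^{-1/2}$, and let $\tilde\chi_j$ be cutoffs on the doubled cubes that equal one on $\supp\chi_j$. We take both families with bounded overlap and with derivatives of order $m$ of size $O(\tau^{m/2})$.

Let $\Phi_j$ be the first order Taylor polynomial of $\Phi$ at the centre of the $j$th cube, and $P_j=P_{\tau\nabla\Phi_j}$. On $\supp\tilde\chi_j$ the weights $e^{\tau\Phi}$ and $e^{\tau\Phi_j}$ are comparable. Put $Q_j=\||q|^{1/2}\chi_ju\|_\Phi$, so that $\sum Q_j^2\approx Q^2$, and $h_j=e^{\tau\Phi_j}\chi_jqu$. The dual form of Lemma \ref{lem_emb} gives
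\begin{equation}\label{dual}
\int\frac{|\hat h_j|^2}{|P_j|+\delta}\,d\Xi\lesssim\eta^2Q_j^2.
\end{equation}

We first remove $qu$ by an approximate solution. Define $y_j$ by
\[
(e^{\tau\Phi_j}y_j)^\wedge=\frac{\ov{P_j}}{|P_j|^2+\delta^2}\,\hat h_j.
\]
Then $e^{\tau\Phi_j}(\Delta_Xy_j-\chi_jqu)$ has the Fourier transform $-\delta^2(|P_j|^2+\delta^2)^{-1}\hat h_j$. Since $|\Xi|\lesssim\tau+|P_j|^{1/2}$, we have
\[
\frac{\delta^2+(\tau^{3/2}+\tau^{1/2}|\Xi|)|P_j|}{|P_j|^2+\delta^2}\lesssim\frac{\delta^{1/2}}{(|P_j|+\delta)^{1/2}}.
\]
Hence \eqref{dual} yields
\[
\|\Delta_Xy_j-\chi_jqu\|_{\Phi_j}+\tau^{3/2}\|y_j\|_{\Phi_j}+\tau^{1/2}\|\nabla y_j\|_{\Phi_j}\lesssim\delta^{1/2}\eta Q_j.
\]
Moreover $|[\Delta_X,\tilde\chi_j]y_j|\lesssim\tau|y_j|+\tau^{1/2}|\nabla y_j|$. So $y=\sum\tilde\chi_jy_j$ satisfies $\|\Delta_Xy-qu\|_\Phi+\|y\|_*\lesssim\delta^{1/2}\eta Q$. Applying \eqref{horm} to $u-y$, we obtain
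\begin{equation}\label{one}
\|u\|_*\lesssim\|f\|_\Phi+\delta^{1/2}\eta Q.
\end{equation}

Next we estimate $Q$. The function $v_j=e^{\tau\Phi_j}\chi_ju$ satisfies $P_j\hat v_j=\hat h_j+\hat k_j$, where $k_j=e^{\tau\Phi_j}(\chi_jf+[\Delta_X,\chi_j]u)$. We use Lemma \ref{lem_emb}, the inequality $|P|+\delta\leq2\delta+2|P|^2/(|P|+\delta)$, and \eqref{dual}, to get
\[
Q_j^2\lesssim\eta^2\big(\delta\|v_j\|^2+\delta^{-1}\|k_j\|^2+\eta^2Q_j^2\big).
\]
For small $\eta$ we absorb the last term and sum over $j$. This gives $\delta^{1/2}Q\lesssim\eta(\|u\|_*+\|f\|_\Phi)$. Inserting this in \eqref{one} completes the proof.
\end{proof}

\noindent
The next Lemma propagates zeros with any speed less than one.

\begin{lem}\label{lem_step}
Let $\kappa>1$, $0<\eps<\rho$ and $B(0,\rho+\eps)\Subset\Omega'$. Let $f\in L^2(\Omega')$ and $u(t)=\cos(t\sqrt H)f$. If $u(t)=0$ in $B(0,\rho)$ for $|t|<\kappa\eps$, then $f=0$ in $B(0,\rho+\eps)$.
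\end{lem}

\begin{proof}
The function $d(x)=\inf\{|t|:(t,x)\in\supp u\}\in[0,\infty]$ is lower semicontinuous, and $d\geq\kappa\eps$ in $B(0,\rho)$. Fix $\rho_0\in(\eps,\rho)$ and put
\[
g(x)=\tfrac12\kappa^2(\rho_0+\eps-|x|)^2,\qquad\rho_0\leq|x|\leq\rho_0+\eps.
\]
It suffices to show that $d^2/2\geq g$ on this annulus. Indeed, $d$ is then positive for $|x|<\rho_0+\eps$, so $f=u(0)$ vanishes there, and we let $\rho_0\to\rho$.

The inequality holds on the boundary of the annulus. If it fails inside, then $g-d^2/2$ attains a maximum $c>0$ at an interior point $x_*$. Put $X_*=(0,x_*)$ and
\[
\Phi(X)=g(x)-s^2/2-\gamma|X-X_*|^2.
\]
At $X_*$ the gradient is nonzero and radial in $x$. For $\gamma=0$, the Hessian has the eigenvalue $\kappa^2$ in this direction, the eigenvalue $-1$ in the $s$-direction, and eigenvalues at least $-\kappa^2\eps/\rho_0$ in the other directions. Thus \eqref{psc} holds for some small $\gamma>0$.

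For $\tau\geq1$ consider
\[
F(s,\cdot)=\int_\R e^{-\tau(t-is)^2/2}u(t)\,dt=\sqrt{2\pi/\tau}\,\cosh(s\sqrt H)\,e^{-H/(2\tau)}f.
\]
It belongs to $C^\infty(\R;H^1_0(\Omega'))$ and solves $(\Delta_X-q)F=0$. For almost every $x$, only times with $t^2/2\geq d(x)^2/2\geq g(x)-c$ contribute to the integral. So near $X_*$,
\[
e^{\tau\Phi}|F|\leq Ce^{\tau(c-\gamma|X-X_*|^2)}\int_\R e^{-t^2/2}|u(t,x)|\,dt,
\]
and the last integral is in $L^2(\Omega')$.

Let $\theta\in C_0^\infty(O')$ equal one for $|X-X_*|\leq2a$, with $a>0$ small. For real $\varpi\in C_0^\infty(\R\times\Omega')$ the equation gives
\[
\int|\nabla(\varpi F)|^2+q|\varpi F|^2=\int|\nabla\varpi|^2|F|^2.
\]
We take for $\varpi$ the product of $e^{\tau\Phi}$ and a cutoff that equals one near $\supp\nabla\theta$ and vanishes for $|X-X_*|\leq a$. With \eqref{coerc} this bounds $e^{\tau\Phi}\nabla F$ on $\supp\nabla\theta$. By Lemma \ref{lem_carl},
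\[
\|\theta F\|_*\lesssim\|[\Delta_X,\theta]F\|_\Phi\lesssim\tau e^{\tau(c-\gamma a^2)}.
\]
On a small ball around $X_*$ we have $\Phi\geq g(x_*)-\gamma a^2/2$. Taking the trace on $s=0$, we find a ball $B'$ around $x_*$ such that
\[
\|F(0,\cdot)\|_{L^2(B')}\lesssim e^{-\tau b},\qquad b=d(x_*)^2/2+\gamma a^2/4.
\]

Since $u$ is even in $t$, this gives, for each $\vartheta\in C_0^\infty(B')$,
\[
\int_0^\infty e^{-\tau z}h(z)\,dz=O(e^{-\tau b}),\qquad h(z)=z^{-1/2}\big(u(\sqrt{2z}),\vartheta\big).
\]
The entire function $\tau\mapsto\int_0^be^{\tau(b-z)}h(z)\,dz$ is then of exponential type and bounded on both axes. By the Phragm\'en--Lindel\"of principle it is constant, and it tends to zero as $\tau\to-\infty$. Hence $h=0$ on $(0,b)$. So $u(t)=0$ in $B'$ for $t^2<2b$, which contradicts the definition of $d(x_*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_control}]
One inclusion is finite speed of propagation. For the other, let $f$ be orthogonal to the span. Then $u(t)=\cos(t\sqrt H)f$ vanishes in $B(x_0,\rho)$ for $|t|<T$. We have
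\[
2\cos(t\sqrt H)u(t_1)=u(t_1+t)+u(t_1-t).
\]
So Lemma \ref{lem_step} shows that $u(t_1)=0$ in $B(x_0,\rho+\eps)$ for $|t_1|<T-\kappa\eps$. Repeating this, we get $f=0$ in $B(x_0,\rho+m\eps)$ as long as $m\kappa\eps<T$. Let $\eps\to0$ and $\kappa\to1$.
\end{proof}

\section{Incomplete spectral data on a part of the boundary}\label{sec_partial}

\noindent
We now work under the assumptions of Theorem \ref{thm2}. Let $B$ be an open ball centred on $\Gamma$ with $B\cap\p\Omega\subset\Gamma$, and put $\Omega'=\Omega\cup B$. We extend $q_1,q_2$ by zero, and then add the same constant to both, so that \eqref{coerc} holds on $\Omega'$ and hence on $\Omega$.

For $g\in H^1(\Omega)$ and $\lambda$ outside the spectrum, let $u_j^g\in g+H^1_0(\Omega)$ solve $(-\Delta+q_j-\lambda)u_j^g=0$ in $\Omega$. The Dirichlet-to-Neumann map is the bounded symmetric bilinear form
\[
\Lambda_j(\lambda)(g,h)=\int_\Omega\nabla u_j^g\cdot\nabla h+(q_j-\lambda)u_j^gh
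\]
on $H^1(\Omega)$. It vanishes if $g$ or $h$ is in $H^1_0(\Omega)$.

Let $g,h\in C_0^\infty(B)$ be real. In the definition \eqref{neu} of $\langle\psi_{q_j,k},g\rangle$ we may replace $g$ by $u_j^g$, which gives
\begin{equation}\label{coef}
\int_\Omega u_j^g\vp_{q_j,k}=\frac{\langle\psi_{q_j,k},g\rangle}{\lambda-\lambda_{q_j,k}}.
\end{equation}
Since $\Lambda_j(\lambda)(g,h)-\Lambda_j(\lambda')(g,h)=(\lambda'-\lambda)\int u_j^g(\lambda)u_j^h(\lambda')$, it follows that
\[
M_j(\lambda):=-\frac d{d\lambda}\Lambda_j(\lambda)(g,h)=\int_\Omega u_j^gu_j^h=\sum_k\frac{\langle\psi_{q_j,k},g\rangle\ov{\langle\psi_{q_j,k},h\rangle}}{(\lambda-\lambda_{q_j,k})^2}.
\]
The series converges absolutely and defines a meromorphic function on $\C$. The first Lemma restores the missing data.

\begin{lem}\label{lem_jensen}
We have $M_1=M_2$ for all real $g,h\in C_0^\infty(B)$.
\end{lem}

\begin{proof}
Suppose first that $g$ and $h$ have disjoint supports. For $\lambda=Re^{i\theta}$ we have $|\lambda-\lambda_{q_j,k}|\geq\lambda_{q_j,k}|\sin\theta|$. Comparing with the series at $\lambda=0$, we get
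\begin{equation}\label{rough}
|M_j(\lambda)|\leq C|\sin\theta|^{-2}.
\end{equation}

Now let $\Re\lambda\leq-R/2$ and $R\geq1$. Put $\varrho=\sqrt{R/2}\,\dist(\cdot,\supp g)$ and $Y=e^\varrho(u_j^g-g)$. Test the equation for $u_j^g-g$ with $e^\varrho\ov Y$ and take real parts. Since $|\nabla\varrho|^2\leq-\Re\lambda$, and $\varrho=0$ on $\supp g$, we get $\fa(Y)\leq CR\,\fa(Y)^{1/2}$. Hence $\|e^\varrho u_j^g\|\leq CR$. The same applies to $h$, and therefore
\begin{equation}\label{decay}
|M_j(\lambda)|\leq CR^2e^{-c\sqrt R},\qquad|\theta-\pi|\leq\pi/3,
\end{equation}
for some $c>0$.

The function $M=M_1-M_2$ has poles only at the points $\lambda_{q_j,k}\geq1$ with $k\in E$, and they are of order at most two. By \eqref{count} and the assumption on $E$, it has $o(\sqrt R)$ poles in $|\lambda|\leq R$. If $M\not\equiv0$, Jensen's formula gives
\[
\int_0^{2\pi}\log|M(Re^{i\theta})|\,d\theta\geq-o(\sqrt R).
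\]
By \eqref{rough} and \eqref{decay}, the integral is at most $-c\sqrt R+O(\log R)$. Hence $M\equiv0$.

For general $g,h$ and fixed $\lambda_0\in\R$, let $K(g,h)$ be the coefficient of $(\lambda-\lambda_0)^{-2}$ in $M$. This bilinear form has finite rank and is continuous in the $H^1$-norm. By the first part, $K(g,\cdot)$ is supported in $\supp g$.

Call $x\in B$ exceptional if each neighbourhood of $x$ contains the support of some $g$ with $K(g,\cdot)\neq0$. Nonzero distributions with disjoint supports are linearly independent, so there are only finitely many exceptional points. By a partition of unity, $K(g,\cdot)=0$ whenever $\supp g$ avoids them. Such $g$ are dense in $H^1_0(B)$, because $n\geq2$. Thus $K=0$ for every $\lambda_0$, and the series for $M_1$ and $M_2$ coincide.
\end{proof}

\begin{lem}\label{lem_DN}
For $\lambda<0$ we have $\Lambda_1(\lambda)=\Lambda_2(\lambda)$ on the restrictions to $\Omega$ of functions in $H^1_0(\Omega')$.
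\end{lem}

\begin{proof}
The space $C_0^\infty(\Omega)+C_0^\infty(B)$ is dense in $H^1_0(\Omega')$, so it is enough to consider real $g,h\in C_0^\infty(B)$. By Lemma \ref{lem_jensen}, the quantity
\[
(\Lambda_1-\Lambda_2)(\lambda)(g,h)=\int_\Omega(q_1-q_2)u_1^gu_2^h
\]
does not depend on $\lambda$. We show that it tends to zero as $\lambda\to-\infty$.

Let $V=|q_1|+|q_2|$, and let $u_0^g$ be the solution for the zero potential. It is bounded by $\max|g|$, by the maximum principle, and it tends to zero in $L^2$, by \eqref{coef}. Hence $\int V|u_0^g|^2\to0$. The difference $y=u_0^g-u_j^g\in H^1_0(\Omega)$ solves $(-\Delta+q_j-\lambda)y=q_ju_0^g$. So
\[
\int V|y|^2\lesssim\|y\|_{H^1}^2\lesssim\int V|u_0^g|\,|y|.
\]
It follows that $\int V|u_j^g|^2\to0$, and likewise for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $H_j$ be the Dirichlet operator $-\Delta+q_j$ on $\Omega'$. Call an open ball $B_0\subset\Omega'$ \emph{known} if
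\[
(F(H_1)f,f')=(F(H_2)f,f')
\]
for all $f,f'\in L^2(B_0)$ and all bounded Borel functions $F$.

Every ball $B_0\subset B\setminus\ov\Omega$ is known. Indeed, let $f\in L^2(B_0)$, $\lambda<0$ and $z=(H_1-\lambda)^{-1}f$. Then $z=u_1^z$ in $\Omega$. If we replace $z$ by $u_2^z$ in $\Omega$, then Lemma \ref{lem_DN} shows that the new function is $(H_2-\lambda)^{-1}f$. The resolvents thus agree on $B_0$, and hence so do the spectral measures.

We next claim that if $B_0=B(x_0,2\rho)$ is known and $B(x_0,L+2\rho)\Subset\Omega'$, then $B_1=B(x_0,L)$ is known. Let $\mathcal K_j$ be the closed span of the functions $F(H_j)f$, $f\in L^2(B_0)$. The formula
\[
WF(H_1)f=F(H_2)f
\]
defines a unitary operator $W\colon\mathcal K_1\to\mathcal K_2$. It intertwines $F(H_1)$ with $F(H_2)$, and it is the identity on $L^2(B_0)$.

Let $x\in B(x_0,\rho)$ and $0<s\leq L+\rho$. By Proposition \ref{prop_control}, the space $L^2(B(x,s))$ lies in both $\mathcal K_j$, and $W$ maps it onto itself. (For $s\leq\rho$ this is trivial.) Hence $W$ commutes with multiplication by $1_{B(x,s)}$. Countably many of these balls separate the points of $B_1$, so they generate its Borel sets. Therefore $W$ acts on $L^2(B_1)$ as multiplication by a function of modulus one. In particular,
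\[
|e^{-tH_1}f|=|e^{-tH_2}f|\quad\text{in }B_1,\qquad f\in L^2(B_0),\ t>0.
\]
Both semigroups preserve positivity. So we may drop the absolute values, first for $f\geq0$ and then by linearity for all $f$. Thus $W$ fixes the functions $1_{B_1}e^{-tH_1}f$. These span a dense subspace of $L^2(B_1)$, because the functions $e^{-tH_1}f$ span a dense subspace of $\mathcal K_1$. Hence $W$ is the identity on $L^2(B_1)$, and $B_1$ is known.

Since $\rho$ can be taken arbitrarily small, the claim shows that the centres of known balls form an open and closed subset of the connected set $\Omega'$. So every point lies in a known ball. For $f,f'$ smooth with compact support in such a ball, the spectral measures agree, and hence so do the two forms. This means that $\int(q_1-q_2)f\ov{f'}=0$, and so $q_1=q_2$.
\end{proof}

\section{Counterexamples}\label{sec_ex}

\noindent
The first example uses modes that stay away from the centre of the ball. The second uses a classical isospectral deformation in one variable \cite{PT}.

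\begin{proof}[Proof of Proposition \ref{prop_ex}]
(a) Let $q_1=0$, and let $q_2\neq0$ be smooth and radial, with $0\leq q_2\leq1$ and support in $B(0,a)$, where $a<1/4$. The eigenfunctions are $|x|^{-(n-1)/2}u(|x|)Y(x/|x|)$. Here $Y$ runs through an orthonormal basis of spherical harmonics and, if $Y$ has degree $l$,
\[
-u''+\big((\nu^2-\tfrac14)t^{-2}+q_j\big)u=\lambda u\quad\text{on }(0,1),\qquad\nu=l+\tfrac{n-2}2.
\]
For each $Y$ we pair the $m$th radial eigenpairs $(\lambda,u)$ and $(\tilde\lambda,\tilde u)$ of the two potentials. The number $\mu=\sqrt\lambda>\nu$ is the $m$th positive zero of the Bessel function $J_\nu$.

Let $G$ consist of the modes with $\nu\geq2a\mu$. For large $R$, at most $C(aR)^{n-1}R$ modes with $\mu\leq R$ lie outside $G$. By Weyl's law, $G$ has lower density at least $1-Ca^{n-1}$.

For a mode in $G$ with large $\mu$, we have $(\nu^2-\frac14)t^{-2}-\lambda\geq\mu^2/2$ on $(0,3a/2)$. The weighted energy estimate then gives $\|u\|_{L^2(0,a)}=O(e^{-c\mu})$. So $u$ solves the radial equation for $q_2$ up to an error $O(e^{-c\mu})$. The zeros of $J_\nu$ are at least $\pi$ apart, and by the min-max principle $q_2$ moves each radial eigenvalue by at most one. The spectral theorem now gives
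\[
|\lambda-\tilde\lambda|+\|u-\tilde u\|=O(e^{-c\mu})
\]
for the right choice of sign of $\tilde u$. By the equations, $(u-\tilde u)''=O(\mu^2e^{-c\mu})$ in $L^2(\frac12,1)$. Hence $u'(1)-\tilde u'(1)\to0$, and $D=0$.

(b) On $(0,\pi)$ put $s_j(t)=\sqrt{2/\pi}\sin jt$, $\theta(t)=1+\int_0^ts_1^2$ and $Q=-2(\log\theta)''\not\equiv0$. Define
\[
f_1=\sqrt2\,\frac{s_1}\theta,\qquad f_j=s_j-\frac{s_1}\theta\int_0^ts_1s_j\quad(j\geq2).
\]
A direct computation shows that $f_j$ is a normalized Dirichlet eigenfunction of $-d^2/dt^2+Q$ with eigenvalue $j^2$. There are no other eigenvalues, since the $j$th one is $j^2+O(1)$. For $j\geq2$, the functions $f_j$ and $s_j$ have the same derivatives at $0$ and $\pi$, and $|f_j-s_j|\leq C/j$.

Take $q_1=0$ and $q_2=Q(x_1)$, with the product eigenfunctions indexed by $(j,m)\in\N\times\N^{n-1}$. The eigenvalues are $j^2+|m|^2$ in both cases. For $j\geq2$ the traces coincide on the faces $x_1=0$ and $x_1=\pi$, and differ by at most $C|m|/j$ on the others. Among the first $N$ modes, $O(N^{1-1/n})$ have $j=1$. For each $\eps>0$, the modes with $j\leq\eps|m|$ have upper density $O(\eps)$, and for the remaining ones $C|m|/j\leq M_k$ when $k$ is large. This proves both properties.
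\end{proof}

\section{Appendix. The spectrum and the Neumann trace}\label{sec_app}

\noindent
We recall here the standard facts used above; see for instance \cite{Ou}. For an admissible $q$, the form
\[
\fa(u)=\int_\Omega|\nabla u|^2+q|u|^2,\qquad u\in H^1_0(\Omega),\quad q_+^{1/2}u\in L^2(\Omega),
\]
is closed and bounded from below. Its domain contains $C_0^\infty(\Omega)$ and embeds compactly in $L^2(\Omega)$. It thus defines a self-adjoint operator $H$ with discrete spectrum.

Adding a constant to $q$ shifts the eigenvalues and does not change the eigenfunctions. If the constant is large, then
\begin{equation}\label{coerc}
\fa(u)\geq(1-\beta)\|\nabla u\|^2+\|u\|^2,\qquad\int_\Omega|q||u|^2\leq C\fa(u).
\end{equation}
The min-max principle and Weyl's law for the Laplacian then give
\begin{equation}\label{count}
\#\{k:\lambda_k\leq R^2\}\leq C_{\Omega,\beta}R^n,\qquad R\geq1.
\end{equation}

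The semigroup $e^{-tH}$ preserves positivity. If $q\geq0$, its kernel is bounded by $(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)}$.

If $q\in L^r$, with $r$ as in Theorem \ref{thm2}, then $\int|q||u|^2\leq\eps\|\nabla u\|^2+C_\eps\|u\|^2$ on $H^1(\R^n)$ for every $\eps>0$. So $q$ is admissible on any bounded open set, with form domain $H^1_0$, and $\fa$ is bounded on $H^1(\Omega)$. The operators with truncated potentials converge to $H$ in the norm resolvent sense. Hence $\cos(t\sqrt H)$ enlarges supports by at most $|t|$, as it does for bounded potentials.

Finally, $q\vp_k\in L^1(\Omega)$ for every admissible $q$, and we define the Neumann trace by Green's formula,
\begin{equation}\label{neu}
\langle\psi_k,g\rangle=\int_\Omega\nabla\vp_k\cdot\nabla g+(q-\lambda_k)\vp_kg,\qquad g\in C^\infty(\R^n).
\end{equation}
This is a distribution supported on $\p\Omega$, and it agrees with the usual normal derivative whenever Green's formula applies. Equivalently, the zero extension of $\vp_k$ satisfies
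\begin{equation}\label{trace}
(-\Delta+q-\lambda_k)\vp_k=\psi_k\quad\text{in }\R^n.
\end{equation}
The $L^2(\p\Omega)$-norm of a difference of traces is understood to be $+\infty$ unless that difference has a square integrable density. Two traces agree on $\Gamma$ if they agree on all $g$ with $\supp g\cap\p\Omega\subset\Gamma$.

\end{document}
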